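# Maximally Cooperative Synthesis from a Single Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Bloem, Ehlers and Könighofer's *Cooperative Reactive Synthesis* encodes maximally cooperative synthesis by a Rabin tree automaton. The running time is doubly exponential for LTL. For deterministic Rabin automata it is polynomial in the number of states and exponential in the number of pairs. We give a shorter proof. The system annotates its outputs with sets of inputs, and one linear-time formula then certifies all cooperation levels. A level only restricts which annotations may be issued, so changing level needs no construction. The proof also avoids an incorrect product construction in the original.

## 1. Introduction

Given assumptions $\mathcal A$ and guarantees $\mathcal G$, Bloem, Ehlers and Könighofer [1] rank reactive systems by which of seven requirements they meet:

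$$
\mathcal A,\quad \mathcal G,\quad \mathcal A\to\mathcal G,\qquad
\mathsf G\langle E\rangle\varphi\ \text{ for }\ \varphi\in\{\mathcal A,\ \mathcal G,\ \mathcal A\to\mathcal G,\ \mathcal A\wedge\mathcal G\}. \tag{1}
$$

The first three ask that a property hold on every trace. The other four ask that it always remain possible. A system is *maximally cooperative* if, after every history, it meets a maximal achievable set of requirements. Theorem 1 of [1] solves the synthesis problem for such systems.

**Previous work.** The proof in [1] translates each requirement into a tree automaton and forms a product for each of fourteen nontrivial levels. It then defines a map that matches states of different products, proves an invariance lemma for this map, and reroutes transitions between the products. I know of no other proof of the full theorem.

Other work covers parts of the problem.

- Obliging games, introduced by Chatterjee, Horn and Löding [4] and solved more efficiently by Hausmann and Piterman [6], treat one fixed level with one property that must remain possible. Two levels of [1] have two such properties.
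- Majumdar, Piterman and Schmuck [8] treat one level for GR(1) specifications.
- Any fixed level can be passed to synthesis for CTL\* with linear past, as noted in [1].
- Nayak, Neider and Zimmermann [9] switch between objectives at run time for robust LTL, using several parity automata.

**What is new.** We use the same winning condition for all levels:

$$
\Phi\;=\;\bigwedge_{d}\bigl(\Diamond\Box(x\in z_d)\to\varphi_d\bigr). \tag{2}
$$

Here $d$ ranges over (1), $\varphi_d$ is the linear-time property in $d$, and $x$ is the current input. The set of inputs $z_d$ is an extra output of the system. The system claims that $\varphi_d$ is certain by naming all inputs, claims that it remains possible by naming one, and claims nothing by naming none.

Every level is then a restriction on the moves in one deterministic word automaton for $\Phi$. A change of level affects neither the state of this automaton nor its acceptance condition. The tree automata for individual requirements, their products, the state matching, its invariance lemma and the rerouting all disappear.

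The same argument identifies the accepted trees exactly, and it needs no input automata for $\mathcal A\to\mathcal G$ or $\mathcal A\wedge\mathcal G$. Theorem 1 of [1] refers to a particular automaton, which is incorrect as printed. We state the theorem for our own automaton, and show in Section 4 that the proof also covers the repaired original.

**Credit for the ingredients.** Suggesting an input to the environment is the idea behind the reduction in [4] and the Boolean flags in [1]. Bloem, Schewe and Khalimov [2] make claims and directions into extra outputs in order to reduce CTL\* synthesis to LTL synthesis. The observation that the level rises only finitely often is from [1]. Choosing the first witness in a fixed list is a standard way to make strategies uniform.

## 2. The theorem

Let $X$ and $Y$ be finite nonempty sets of inputs and outputs, and let $\Sigma=X\times Y$. A *system* is a labelled tree $\sigma:X^*\to Y$. Its *traces* are the words $(x_0,y_0)(x_1,y_1)\cdots$ with $y_t=\sigma(x_0\cdots x_{t-1})$. Its *histories* are the finite prefixes of its traces, which we identify with the nodes of the tree. Every history counts as an extension of itself.

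Let $D$ be the set of requirements (1). Call the first three *sure* and the other four *possible*. A system $\sigma$ *meets $d$ after* its history $h$ if:

- for sure $d$, every trace of $\sigma$ extending $h$ satisfies $\varphi_d$;
- for possible $d$, every history of $\sigma$ extending $h$ extends to a trace of $\sigma$ that satisfies $\varphi_d$.

In the terminology of [1], the bobble tree with split word $h$ satisfies $d$. Let $D_\sigma(h)$ be the set of requirements met after $h$. By definition, **$D_\sigma(h)$ can only grow as $h$ is extended**.

The *levels* are the fifteen subsets of $D$ closed under the implications in [1, §4.1], and the hierarchy is inclusion. We use only that $\emptyset$ and all sets $D_\sigma(h)$ are levels. A level $H$ is *feasible after* $h\in\Sigma^*$ if $H\subseteq D_\sigma(h)$ for some system $\sigma$ that has $h$ as a history.

Fix a partial order $\preceq$ on levels that extends inclusion. An *upgrade of $H$ after $h$* is a $\preceq$-maximal element among the levels that contain $H$ and are feasible after $h$. Call $\sigma$ *optimal* if, for every history $h$ of $\sigma$,

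$$
D_\sigma(h)\ \text{ is an upgrade of }\ D_\sigma(h^-)\ \text{ after } h .
$$

Here $h^-$ is the parent of $h$, and $D_\sigma(h^-)$ is read as $\emptyset$ at the root.

When $\preceq$ is inclusion, the optimal systems are exactly the maximally cooperative systems of [1, Definition 1]. When $\preceq$ is a linear preference order, they are the maximally cooperative systems that always take the most preferred upgrade, as prescribed in [1, Definition 3].

> **Theorem.** Given $\mathcal A$, $\mathcal G$ and $\preceq$, one can construct a nondeterministic Rabin tree automaton $\mathcal T$ that accepts exactly the optimal systems, together with a finite-state system accepted by $\mathcal T$.
>
> 1. Suppose $\mathcal A$ and $\mathcal G$ are deterministic Rabin automata. Let $n$ be the product of their numbers of states, let $k\ge1$ bound their total number of pairs, and put $N=n\,(2k+8)!$. Then $\mathcal T$ has at most $15N$ states and $2k+8$ pairs, and the running time is polynomial in $N|\Sigma|$.
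> 2. If $\mathcal A$ and $\mathcal G$ are LTL formulas, the running time is doubly exponential.

In particular, $\mathcal T$ is never empty. In [1] the level $\emptyset$ is excluded, and Section 3.3 decides emptiness under that convention too.

We use two standard facts from ordinary LTL synthesis.

**Fact A** [11, 12]. An LTL formula of length at most $\ell$, over at most $\ell$ signals, can be translated in time $2^{2^{O(\ell)}}$ into a deterministic Rabin automaton with $2^{2^{O(\ell)}}$ states and $2^{O(\ell)}$ pairs.

**Fact B.** In a parity game with $V$ vertices and $m$ priorities, each player has one positional strategy that wins from that player's whole winning region. The region and the strategy can be computed in time $V^{O(m)}$ [13], and also in time polynomial in $V+2^m$ [3, 7].

Our parity condition is that the largest priority seen infinitely often is even.

## 3. Proof

### 3.1 Hints

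A *hint* is a tuple $z=(z_d)_{d\in D}$ of subsets of $X$, where $z_d\in\{\emptyset,X\}$ for sure $d$ and $|z_d|\le1$ for possible $d$. Its *support* is $\operatorname{supp}z=\{d:z_d\ne\emptyset\}$.

An *annotation* of a system assigns a hint $z(h)$ to every history $h$. This hint is issued together with the output that follows $h$, before the next input. Traces thus become sequences of triples $(x,y,z)$, on which we evaluate the formula $\Phi$ of (2). It says that, for each $d$, a trace that eventually always takes its input from $z_d$ satisfies $\varphi_d$. Changing finitely many hints on a trace does not affect $\Phi$.

**Lemma 1.** *Let $\sigma$ be a system.*

*(a) Suppose that, in some annotation, all traces extending $h$ satisfy $\Phi$, and $H\subseteq\operatorname{supp}z(h')$ for all histories $h'$ extending $h$. Then $H\subseteq D_\sigma(h)$.*

*(b) There is an annotation in which all traces satisfy $\Phi$ and $\operatorname{supp}z(h)=D_\sigma(h)$ for all $h$.*

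*Proof.* (a) Let $d\in H$. If $d$ is sure, then $z_d=X$ from $h$ on, so every trace extending $h$ satisfies $\varphi_d$. If $d$ is possible, continue any history extending $h$ by always choosing the input in $z_d$. The resulting trace satisfies $\varphi_d$.

(b) Treat each $d$ separately, and put $z_d(h)=\emptyset$ whenever $d\notin D_\sigma(h)$. If $d$ is sure, put $z_d(h)=X$ at all other histories. The conjunct of $\Phi$ for $d$ then holds by the definition of $D_\sigma$.

Let $d$ be possible. For every history that extends to a trace of $\sigma$ satisfying $\varphi_d$, choose one such trace. List these countably many traces. When $d\in D_\sigma(h)$, let $w(h)$ be the first listed trace extending $h$, and let $z_d(h)$ consist of the input that follows $h$ in $w(h)$.

Suppose a trace $w$ takes its inputs from $z_d$ from its prefix $h$ on. Then $d\in D_\sigma(h)$, and the next prefix $h'$ of $w$ is a prefix of $w(h)$. Every listed trace extending $h'$ also extends $h$, so $w(h')=w(h)$. By induction $w=w(h)$, and hence $w$ satisfies $\varphi_d$. ∎

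### 3.2 Feasibility

Let $\mathcal P$ be a deterministic parity automaton for $\Phi$, with initial state $p_0$ and transition function $\delta$. Section 3.4 supplies one.

In the usual synthesis game on $\mathcal P$, the system picks $(y,z)$, the environment picks $x$, and the state $p$ becomes $\delta(p,x,y,z)$. The system wins if the run is accepting. For a level $H$, let $W_H$ be the set of states from which the system wins **using only hints of support $H$**. Let $f_H$ be a positional strategy that does so from all of $W_H$.

**Lemma 2.** *Suppose $\mathcal P$ reaches $p$ by reading $h\in\Sigma^*$ with arbitrary hints. Then $H$ is feasible after $h$ if and only if $p\in W_H$.*

*Proof.* If $p\in W_H$, take an annotated system that produces $h$ with the given hints and then plays $f_H$. By Lemma 1(a), it meets all of $H$ after $h$.

Conversely, let $H\subseteq D_\sigma(h)$, and annotate $\sigma$ by Lemma 1(b). From $h$ on, all supports contain $H$. Make them equal to $H$ by emptying $z_d$ for $d\notin H$, which makes the conjuncts for these $d$ vacuous. Replace the finitely many hints before $h$ by the given ones. All traces extending $h$ still satisfy $\Phi$, so the behaviour after $h$ witnesses $p\in W_H$. ∎

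### 3.3 The tree automaton

The states of $\mathcal T$ are the pairs $(p,H)$ of a state of $\mathcal P$ and a level. The initial state is $(p_0,\emptyset)$, and $(p,H)$ has the priority of $p$. There is one transition rule.

> In state $(p,H)$, at a node labelled $y$, guess a hint $z$ whose support $H'$ is $\preceq$-maximal among the levels $K\supseteq H$ with $p\in W_K$. For every $x\in X$, send $(\delta(p,x,y,z),H')$ to the $x$-child.

The parity condition is a Rabin condition with one pair for each even priority.

**$\mathcal T$ accepts exactly the optimal systems.** By Lemma 2, $\mathcal T$ accepts $\sigma$ if and only if $\sigma$ has an annotation such that

- (i) every trace satisfies $\Phi$, and
- (ii) each $\operatorname{supp}z(h)$ is an upgrade after $h$ of the preceding support, taken to be $\emptyset$ at the root.

If $\sigma$ is optimal, Lemma 1(b) gives such an annotation.

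Conversely, assume (i) and (ii). Supports only grow, so Lemma 1(a) gives $\operatorname{supp}z(h)\subseteq D_\sigma(h)$. The level $D_\sigma(h)$ is feasible after $h$, and $\preceq$ extends inclusion, so maximality forces equality. Now (ii) says that $\sigma$ is optimal.

**$\mathcal T$ accepts a finite-state system.** Use as memory the pairs $(p,H)$ with $p\in W_H$. These include $(p_0,\emptyset)$, because empty hints make $\Phi$ true.

In memory state $(p,H)$, pick a $\preceq$-maximal level $H'\supseteq H$ with $p\in W_{H'}$. One exists because $H$ is a candidate. Let $(y,z)=f_{H'}(p)$, output $y$, and on input $x$ move to $(\delta(p,x,y,z),H')$. This is again a memory state, since a winning strategy stays in its winning region.

The memory states form a run of $\mathcal T$. On each branch the level only grows, so it is eventually a constant $K$. From then on the play follows $f_K$ from a state of $W_K$, so the branch is accepting.

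If the level $\emptyset$ is excluded, test whether $p_0\in W_H$ for some $H\ne\emptyset$. If so, every optimal system starts at a nonempty level, and nothing changes. If not, no system does, and there is no solution.

### 3.4 Size and time

Let $\mathcal A$ and $\mathcal G$ be deterministic Rabin automata, and run them side by side. The truth of $\Phi$ depends only on which of $c=2k+7$ events occur infinitely often: a visit to each of the $2k$ sets in the Rabin pairs, and $x\notin z_d$ for each $d$. Call a set of events *good* if it makes $\Phi$ true. We obtain $\mathcal P$ by the standard latest appearance record [5, 10], recalled here for completeness.

Keep a list of the $c$ events. At each step, move the events that occur to the front, and record the largest position $j$ from which one was taken, with $j=0$ if none occurs. The priority is $2j$ if the first $j$ entries form a good set, and $2j+1$ otherwise.

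Let $I$ be the set of events that occur infinitely often. Eventually only these occur, and they fill the first $|I|$ positions. From then on $j\le|I|$. Equality holds infinitely often: this is clear if $I=\emptyset$, and otherwise the event in position $|I|$ stays there until it next occurs. So the largest recurring priority is even exactly when $I$ is good.

Thus $\mathcal P$ has at most $n\,(c+1)!=N$ states and priorities $0,\dots,2c+1$, which gives the stated size of $\mathcal T$.

There are $2^3(|X|+1)^4$ hints. The game defining $W_H$ has a vertex for each $p$, $(p,y,z)$ and $(p,x,y,z)$, carrying the priority of $p$. Its size is therefore polynomial in $N|\Sigma|$, as is the transition table of $\mathcal T$. By Fact B, all $W_H$ and $f_H$ can be computed in time polynomial in $N|\Sigma|$. This proves part 1.

For LTL, first apply Fact A. Then $N|\Sigma|=2^{2^{O(\ell)}}$, which proves part 2. ∎

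The classical bound in Fact B already gives time $(N|\Sigma|)^{O(k)}$. That suffices for both claims of [1], whose Rabin emptiness test also has an exponent depending on the number of pairs. The algorithms of [3, 7] serve only to make the exponent of $n$ constant.

## 4. The original automaton

This section is not needed for the theorem above. It relates our statement to the wording in [1].

**The printed product is incorrect.** Section 5.1 of [1] intersects Rabin conditions using the pairs $(F_1\times\dots\times F_r,\ G_1\times\dots\times G_r)$. This requires the sets $G_i$ to be visited simultaneously.

For a counterexample, take $Y=\{0,1\}$, $\mathcal A=\Box\Diamond(y=0)$ and $\mathcal G=\Box\Diamond(y=1)$. Represent $\mathcal A$, $\mathcal G$ and $\mathcal A\to\mathcal G$ (which is equivalent to $\mathcal G$) by one-pair automata that remember the last output.

The accepting states for $\mathcal A$ and $\mathcal G$ are never entered together. Hence the printed products for the two levels above $\mathcal G$, namely $\mathcal G\wedge\mathcal A$ and $\mathcal G\wedge\mathsf G\langle E\rangle\mathcal A$, are empty. For the second, consider the branch on which the flag for $\mathsf G\langle E\rangle\mathcal A$ stays true.

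If $\mathcal G$ is the next preferred level, the automaton of [1, Definition 3] accepts the system that always outputs $1$. That system is not maximally cooperative, since alternating the outputs meets all seven requirements.

**Our proof covers the repaired automaton.** Replace the printed condition for each level $H$ by the conjunction of the acceptance conditions of its factors $d\in H$. For possible $d\in H$, read the direction flagged true as the element of $z_d$. A transition of the product for $H$ then chooses a hint of support $H$, and a branch is accepting exactly when it satisfies $\Phi$.

The proof of Lemma 2 shows that a state of this product corresponding to $h$ has nonempty language exactly when $H$ is feasible after $h$. The accepting runs of the rerouted automaton therefore yield exactly the annotations satisfying (i) and (ii). By Section 3.3, whenever its initial state is defined, it accepts the same trees as $\mathcal T$ for the same preference order.
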